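\documentclass[10pt,aps,pre,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Chirality of arbitrary pulses in the nonlinear Schr\"odinger equation with self-steepening and self-frequency shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chirality of the nonlinear Schr\"odinger equation with self-steepening and self-frequency shift has so far been read off from its exact travelling waves. We prove that it is a property of general finite energy pulses, whether or not the equation is integrable. A critical ray divides the propagation plane in two. On one side, anything that fails to disperse in a pulse with bounded $H^1$ norm obeys an explicit inequality between energy, peak intensity and velocity. Consequently, if the effective quintic coefficient is non-positive, every pulse decays uniformly on that side, however large it is. If the coefficient is positive, the same holds below an explicit threshold energy. Both the ray and the threshold are optimal. Above the threshold, each band of surviving velocities on that side carries more than the threshold energy, and the field between the bands becomes linearly chirped in the mean. No ansatz, symmetry or spatial decay rate is assumed.
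\end{abstract}

\maketitle

\section{Introduction}

Optical solitons, proposed in Ref.~\cite{ht} and realized in Ref.~\cite{msg}, arise from a balance between dispersion and the Kerr effect. For picosecond pulses this balance is governed by the nonlinear Schr\"odinger equation (NLSE). Shorter pulses also feel the time variation of the nonlinear polarization \cite{kh}. If third order dispersion and the dissipative part of the Raman response are dropped, the envelope obeys
\begin{equation}\label{hnlse}
i\psi_z+a_1\psi_{\tau\tau}+|\psi|^2\psi+ia_4(|\psi|^2\psi)_\tau+ia_5\psi(|\psi|^2)_\tau=0 .
\end{equation}
Here $z$ is the distance and $\tau$ the retarded time. The real constants $a_1\neq0$, $a_4\neq0$ and $a_5$ measure dispersion, self-steepening and self-frequency shift. The cases $a_5=0$ and $a_5=-a_4$ reduce to the integrable derivative NLSE \cite{kn,cll}, while the others fail the Painlev\'e test \cite{cc}.

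Vyas \emph{et al.} \cite{vyas} found chirped solitons of Eq.~(\ref{hnlse}) with a preferred direction of propagation. Saini \emph{et al.} \cite{saini} enlarged this class and studied its chirality. For a wave depending on $\tau-uz$, their amplitude equation has the cubic and quintic coefficients
\begin{equation}
\theta_3=\frac{2a_1-ua_4}{2},\qquad \theta_4=\frac{(a_4-2a_5)(3a_4+2a_5)}{16},
\end{equation}
and each of their sech and tanh profiles is confined to one side of the ray $\theta_3=0$. Many more chirped waves have since been obtained in extended models \cite{alka,triki}. Chiral solitons had appeared earlier in the current-coupled NLSE of Aglietti \emph{et al.} \cite{agl}. Their collisions have been studied numerically \cite{ding}, and they have been observed in a condensate \cite{fro}. The bright solitons of Eq.~(\ref{hnlse}) on zero background are completely known, and their stability is largely understood \cite{ohta,hay1,hay2}.

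These results concern waves of fixed shape and solutions built from them. They leave open whether a general pulse can form a breather, a bound state or an irregular lump moving in the direction denied to the solitons. The long distance behavior is known for small localized data \cite{hn} and, in the integrable case, for generic weighted data \cite{jlps}. Virial identities exclude certain exactly periodic breathers \cite{ac}. We know of no one-sided decay result for large data in the non-integrable case.

In this paper we obtain such a result. Suppose that a pulse with bounded $H^1$ norm does not disperse along a ray with $\theta_3\le0$. If the structures surviving near that ray have energy $\int|\psi|^2d\tau$ at most $N$ and peak intensity at most $I$, we prove that
\begin{equation}\label{phys}
\frac{\pi^2a_1^2}{N^2}+\frac{|\theta_3|}{I}\le\frac43\,\theta_4 .
\end{equation}
The rest of the pulse is unrestricted. It follows that every solution with initial value in $H^1(\R)$ satisfies
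\begin{equation}\label{physdecay}
\lim_{z\to\infty}\ \sup_{a_4\tau\ge2a_1z}|\psi(z,\tau)|=0
\quad\text{if}\quad\theta_4\le0,\quad\text{or if}\quad\theta_4>0\ \text{ and }\ \int|\psi|^2d\tau<N_*=\frac{\pi|a_1|}{2}\sqrt{\frac{3}{\theta_4}} .
\end{equation}
Neither the ray nor $N_*$ can be improved. The two signs that organize the special solutions of Ref.~\cite{saini} therefore govern arbitrary finite energy pulses. Waves on a continuous background, such as the dark solitons found there, have infinite energy and are not covered.

Several known ideas enter the proof. The sign of the quartic term in the virial identity was used by Wu to prove blow-up on a half-line \cite{wu}. Almost monotone localized momenta come from the stability theory of multi-solitons \cite{mmt,lw}, and convex weights depending on the velocity from Graf's propagation estimate \cite{graf}. Passing to a limit solution follows Martel and Merle \cite{mm}; compare also Visciglia's decay theorem for the defocusing NLSE \cite{vis}. The new step is a comparison between the momenta beyond a linearly widening wall and a parabolically widening one. It gives decay along all sequences of distances, and it needs no description of the solitons on the other side.

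Section II reduces Eq.~(\ref{hnlse}) to a one-parameter form and proves a precise version of (\ref{phys}). Section III derives the chirality, its sharpness and the structure above the threshold. Section IV concludes.

\section{Energy-velocity inequality for arbitrary pulses}

We first remove the intensity dependent chirp by the standard gauge transformation
\begin{equation}
\psi=\tilde\psi\,\exp\Big(-i\,\frac{3a_4+2a_5}{4a_1}\int_{-\infty}^{\tau}|\psi|^2d\tau'\Big).
\end{equation}
The continuity equation becomes $(|\tilde\psi|^2)_z+2a_1(\im\tilde\psi^*\tilde\psi_\tau)_\tau=0$. Using it to differentiate the phase, we get
\begin{equation}
i\tilde\psi_z+a_1\tilde\psi_{\tau\tau}+\big(|\tilde\psi|^2-a_4\im\tilde\psi^*\tilde\psi_\tau\big)\tilde\psi+\frac{\theta_4}{a_1}|\tilde\psi|^4\tilde\psi=0 .
\end{equation}
A frequency shift by $1/a_4$ cancels the Kerr term. Put
\begin{equation}\label{scale}
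t=|a_1|z,\qquad x=\operatorname{sgn}(a_4)\Big(\tau-\frac{2a_1}{a_4}z\Big),\qquad
q=\Big|\frac{a_4}{a_1}\Big|^{1/2}e^{-i(\tau/a_4-a_1z/a_4^2)}\,\tilde\psi ,
\end{equation}
and replace $q$ by $q^*$ if $a_1<0$. With $\rho=|q|^2$ and $j=\im q^*q_x$, the result is
\begin{equation}\label{q}
iq_t+q_{xx}-jq+g\rho^2q=0,\qquad g=\theta_4/a_4^2 .
\end{equation}
The ray $\tau=uz$ becomes $x=ct$ with $c=-2\theta_3/|a_1a_4|$, and we call $c$ its velocity. The integrable case is $g=3/16$, and $g=0$ is the model of Ref.~\cite{agl}. We allow any real $g$, which also covers a quintic term added to Eq.~(\ref{hnlse}).

We use the following local theory \cite{oz,hay1}. Each initial value in $H^1(\R)$ generates a solution continuous in $H^1$, which exists as long as its $H^1$ norm stays bounded. It conserves the energy, the momentum and the Hamiltonian,
\begin{equation}
M=\int\rho,\qquad P=\int p,\qquad H=\int\Big(|q_x|^2-\frac g3\rho^3\Big),\qquad\text{where}\quad p=j-\frac{\rho^2}{4}.
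\end{equation}
Unmarked integrals are over $x\in\R$.

A \emph{bounded pulse} is such a solution on $t\ge0$ with $K=\sup_t\|q(t)\|_{H^1}<\infty$. A \emph{limit profile of velocity $c$} is a locally uniform limit
\begin{equation}\label{profile}
W(y)=\lim_{n\to\infty}q(t_n,x_n+y),\qquad t_n\to\infty,\quad x_n/t_n\to c .
\end{equation}
By the Arzel\`a--Ascoli theorem, every sequence with $t_n\to\infty$ and $x_n/t_n$ bounded has a subsequence of this kind. Solitons and breathers give non-zero limit profiles, and so do peaks of fixed height that appear only intermittently. Our main result, which is (\ref{phys}) in the variables (\ref{scale}), is the following.

\medskip
\noindent{\bf Theorem}: \emph{Let $q$ be a bounded pulse with a non-zero limit profile of velocity $c\ge0$. Let $J$ be an open interval containing $c$, and suppose that all limit profiles with velocity in $J$ satisfy $\|W\|_2^2\le m$ and $\|W\|_\infty^2\le a$. Then}
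\begin{equation}\label{main}
\frac{\pi^2}{m^2}+\frac{c}{2a}\le\frac{4g}{3}.
\end{equation}

The proof occupies the rest of this section.

\medskip
\noindent{\bf Step 1: Momentum beyond a moving wall.} Write Eq.~(\ref{q}) as $iq_t+q_{xx}=Uq$, where $U=j-g\rho^2$ is real and bounded in $L^2$. Mollifying in $x$ and passing to the limit gives, in the sense of distributions,
\[
\rho_t+2j_x=0,\qquad j_t+\big(2|q_x|^2-\tfrac12\rho_{xx}\big)_x=U\rho_x-(U\rho)_x .
\]
Since $\rho$ is bounded in $H^1$ and $\rho_t$ in $H^{-1}$, we also have $\frac14(\rho^2)_t=j\rho_x-(j\rho)_x$. Hence
\begin{equation}\label{laws}
\rho_t+2j_x=0,\qquad p_t+\Big(2|q_x|^2-\frac{2g}{3}\rho^3-\frac12\rho_{xx}\Big)_x=0 .
\end{equation}

Let $f$ be smooth with $f''$ compactly supported. A \emph{wall} is a pair of smooth functions $X(t)$ and $L(t)>0$, and its \emph{window} is the interval $|x-X|\le L$. Define
\begin{equation}
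\zeta=\frac{x-X}{L},\qquad w=\dot X+\zeta\dot L,\qquad\Phi=Lf(\zeta),\qquad\cP(t)=\int(\Phi_t\rho+2\Phi_xp).
\end{equation}
With $h=f-\zeta f'$, which is bounded, one has $\Phi_x=f'$, $\Phi_t=-\dot Xf'+\dot Lh$ and
\[
\Phi_{xx}=\frac{f''}{L},\qquad\Phi_{xt}=-\frac{wf''}{L},\qquad\Phi_{tt}=\frac{w^2f''}{L}-\ddot Xf'+\ddot Lh .
\]
Thus $\cP$ is bounded in terms of $K$, $f$ and bounds on $|\dot X|$ and $|\dot L|$. Using (\ref{laws}) and $|2q_x-iwq|^2=4|q_x|^2-4wj+w^2\rho$, we find
\begin{equation}\label{wall}
\dot\cP=\frac1L\int f''\Big(|2q_x-iwq|^2+\frac w2\rho^2-\frac{4g}{3}\rho^3\Big)+\int\Big(\ddot Lh-\ddot Xf'-\frac{f''''}{L^3}\Big)\rho .
\end{equation}
The term $w\rho^2/2$ is odd in the wall velocity and is the source of chirality.

For the rest of this section take $f''=\chi^2$ and $f=0$ for $\zeta\le-1$. Here $\chi$ is smooth, even, positive on $(-1,1)$ and zero elsewhere, with $\int\chi^2d\zeta=1$. Then $f=\zeta$ for $\zeta\ge1$, $0\le f'\le1$ and $|f-\zeta_+|\le1$, where $\zeta_+=\max(\zeta,0)$. Set
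\[
D(t)=\int\chi(\zeta)^2\,|2q_x-iwq|^2 .
\]
Since $\rho_x=\re[q^*(2q_x-iwq)]$, we have
\begin{equation}\label{dia}
|\rho_x|\le\sqrt\rho\,|2q_x-iwq| .
\end{equation}

\medskip
\noindent{\bf Step 2: Positivity.} Assume that (\ref{main}) fails. We shall show that every limit profile of velocity $c$ vanishes. Enlarge $m$ and $a$ slightly, so that (\ref{main}) still fails and the bounds on the profiles are strict. Choose $G$ and $\kappa$ with
\[
\max\Big(0,\frac{4g}{3}-\frac{c}{2a}\Big)<G<\frac{\pi^2}{m^2},\qquad2\kappa=1-\frac{Gm^2}{\pi^2}>0 .
\]
Let $0<\delta<1$ be so small that $[c-8\delta,c+8\delta]\subset J$, and put $\eta=\delta/(4G)$. Below, $C$ denotes constants independent of $\delta$, of $t$ and of the index $n$.

There is a $T_\delta$ with the following property. For $t\ge T_\delta$, in the sector $|x-ct|\le8\delta t$, one has $\rho\le a$, and each interval of length at most $M/\eta$ contains energy at most $m$. Otherwise a subsequence would give a limit profile with velocity in $J$ violating one of the strict bounds.

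Let $t\ge T_\delta$, and let the window lie in this sector. From $\rho\le a$ and $\rho^2\le(\rho-\eta)_+^2+2\eta\rho$ we get, in the window,
\begin{equation}\label{point}
\frac{4g}{3}\rho^3\le G\rho^3+\frac c2\rho^2\le G\rho\,(\rho-\eta)_+^2+\frac{c+\delta}{2}\rho^2 .
\end{equation}
Let $\Omega$ be a component of the open set where $\rho>\eta$ and $|\zeta|<1$. Its length is at most $M/\eta$. In the coordinate $\sigma$ defined by $d\sigma=\rho\,dx$, its length is therefore at most $m$. The function $r=\chi(\zeta)(\rho-\eta)$ vanishes at both ends of $\Omega$, so Wirtinger's inequality in $\sigma$ gives
\[
\int_\Omega r^2\rho\,dx\le\frac{m^2}{\pi^2}\int_\Omega\frac{r_x^2}{\rho}\,dx .
\]
By (\ref{dia}), $|r_x|/\sqrt\rho\le\chi|2q_x-iwq|+|\chi'|\sqrt\rho/L$. Summing over the components,
\[
G\int\chi^2\rho\,(\rho-\eta)_+^2\le(1-2\kappa)\Big(\sqrt D+\frac CL\Big)^2\le(1-\kappa)D+\frac{C}{L^2}.
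\]
Together with (\ref{wall}) and (\ref{point}), this yields
\begin{equation}\label{ineq}
\dot\cP\ge\frac{\kappa D}{L}+\frac{1}{2L}\int\chi^2(w-c-\delta)\rho^2-C\Big(|\ddot X|+|\ddot L|+\frac1{L^3}\Big).
\end{equation}

\medskip
\noindent{\bf Step 3: Two linearly widening walls.} First take $X=(c+2\delta)t$ and $L=\delta t$, and denote the corresponding $\Phi$ and $\cP$ by $\Phi_*$ and $\cP_*$. In the window $w\ge c+\delta$, so $\dot\cP_*\ge-C(\delta t)^{-3}$ for $t\ge T_\delta$. As $\cP_*$ is bounded,
\begin{equation}\label{limit}
\lim_{t\to\infty}\cP_*(t)\quad\text{exists}.
\end{equation}

Next take $X=ct$ and $L=8\delta t$. Now $w-c-\delta\ge-9\delta$ in the window, and the middle term of (\ref{ineq}) is at least $-C/t$. Let $\langle\,\cdot\,\rangle_T$ denote the average over $T\le t\le2T$. Integrating (\ref{ineq}) over this interval and using the bound on $\cP$, we obtain $\langle D\rangle_T\le C\delta$ for large $T$. By (\ref{dia}),
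\[
\sup_x\chi^2\rho\le\int|(\chi^2\rho)_x|\le C\big(\sqrt D+1/L\big).
\]
Since $\chi$ is bounded below on $|\zeta|\le1/2$ and $\int\rho=M$, it follows that
\begin{equation}\label{quartic}
\limsup_{T\to\infty}\Big\langle\int_{|x-ct|\le4\delta t}\rho^2\,dx\Big\rangle_T\le C\sqrt\delta .
\end{equation}

\medskip
\noindent{\bf Step 4: A parabolically widening wall.} An average such as (\ref{quartic}) cannot see short-lived peaks. To detect them, let $W$ be a limit profile of velocity $c$, with $(t_n,x_n)$ as in (\ref{profile}), and pass a wall through $(t_n,x_n)$:
\begin{equation}\label{thin}
s=t-t_n,\qquad L=(\delta^{-2}+s^2)^{1/4},\qquad X=x_n+(c+\delta)s+\int_0^s\frac{ds'}{L(s')} .
\end{equation}
Denote its functions by $\Phi_n$, $\cP_n$ and $D_n$. Since $|\dot L|\le1/(2L)$, we have $w\ge c+\delta$ in the window. Moreover,
\begin{equation}\label{err}
|\ddot X|+|\ddot L|\le\frac{1}{L^3},\qquad\int_\R\frac{ds}{L^3}\le C\sqrt\delta .
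\end{equation}
For $t_n/4\le t\le4t_n$ we have $|s|\le3t$, $L=o(t_n)$ and $X-ct=\delta s+o(t_n)$. For large $n$, the window therefore lies in $|x-ct|\le4\delta t$ throughout this interval.

The window of $\Phi_*$ lies there too. Hence, on the same interval, $\Psi=\Phi_n-\Phi_*$ satisfies $|\Psi|\le C\delta t$ and $|\Psi_x|\le1$, and $\Psi_x$ vanishes for $|x-ct|>4\delta t$. The continuity equation gives
\begin{equation}\label{compare}
\cP_n-\cP_*=\frac{d}{dt}\int\Psi\rho-\frac12\int\Psi_x\rho^2 .
\end{equation}
By (\ref{quartic}), for large $n$ we have $|\langle\cP_n-\cP_*\rangle_T|\le C\sqrt\delta$ at both $T=t_n/4$ and $T=2t_n$. With (\ref{limit}), this implies
\[
\limsup_{n\to\infty}\big(\langle\cP_n\rangle_{2t_n}-\langle\cP_n\rangle_{t_n/4}\big)\le C\sqrt\delta .
\]
Now integrate (\ref{ineq}) for the wall (\ref{thin}) from $t'\in[t_n/4,t_n/2]$ to $t''\in[2t_n,4t_n]$, and average over $t'$ and $t''$. Using (\ref{err}), we arrive at
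\begin{equation}\label{gain}
\limsup_{n\to\infty}\int_{t_n/2}^{2t_n}\frac{D_n}{\sqrt\delta\,L}\,dt\le C .
\end{equation}

\medskip
\noindent{\bf Step 5: The limit vanishes.} The field $q$ is bounded in $H^1$, and $q_t$ is bounded in $H^{-1}$. Interpolation gives $\|q(t)-q(t')\|_\infty\le C|t-t'|^{1/4}$. Along a subsequence independent of $\delta$, the functions $q(t_n+s,x_n+y)$ thus converge locally uniformly on $\R^2$ to some $Q(s,y)$, and their $y$-derivatives converge weakly in $L^2_{\rm loc}$. We have $Q(0,\cdot)=W$, $\|Q(s)\|_2^2\le M$ and $\|Q(s)\|_{H^1}\le K$. The continuity equation passes to the limit.

As functions of $(s,y)$, the quantities $L$, $\zeta$ and $w$ of the wall (\ref{thin}) do not depend on $n$. Weak lower semicontinuity in (\ref{gain}) gives, for every compact $\Lambda\subset\R^2$,
\[
\iint_\Lambda\frac{\chi(\zeta)^2}{\sqrt\delta\,L}\,|2Q_y-iwQ|^2\,dy\,ds\le C ,
\]
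with $C$ independent of $\Lambda$. As $\delta\to0$, we have $\sqrt\delta L\to1$, $\zeta\to0$ and $w\to c$ uniformly on $\Lambda$. Therefore
\begin{equation}\label{finite}
\int_\R\beta(s)^2\,ds<\infty,\qquad\beta(s)=\|2Q_y(s)-icQ(s)\|_2 .
\end{equation}

Suppose that $W\neq0$. Fix a smooth cutoff $0\le\phi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and put
\[
M_R(s)=\int\phi\Big(\frac{y-cs}{R}\Big)|Q(s,y)|^2dy .
\]
The energy flux in the moving frame is $\im[Q^*(2Q_y-icQ)]$. For $s>0$, the continuity equation and (\ref{finite}) then give
\[
|M_R(s)-M_R(0)|\le\frac CR\int_0^s\beta(s')\,ds'\le\frac{C\sqrt s}{R}.
\]
Take $R=R_0\sqrt s$ with $R_0$ fixed and large. Then $M_R(s)\ge\frac12\|W\|_2^2$ for all large $s$. On the other hand, (\ref{dia}) applied to $Q$ gives $\sup_y|Q|^2\le\sqrt M\,\beta(s)$, so that $M_R(s)\le4R\sqrt M\,\beta(s)$. Hence $\beta(s)^2$ is bounded below by a positive multiple of $1/s$ for large $s$, contradicting (\ref{finite}).

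Thus every limit profile of velocity $c$ is zero. This contradicts the hypothesis and proves the theorem.

\section{Chirality and asymptotic chirp}

We begin with two facts valid for every bounded pulse. The first is that no peak escapes with infinite velocity. Integrate the continuity equation against $1-\phi(x/RT)$ over $0\le t\le T$. Since $\int|j|\le K^2$, we obtain, after renaming $R$,
\begin{equation}\label{far}
\limsup_{t\to\infty}\int_{|x|\ge Rt}\rho\,dx\le\frac CR .
\end{equation}
On $|x|\ge Rt$, the intensity is at most $2K$ times the square root of this integral. So if $t_n\to\infty$ and $|q(t_n,x_n)|\ge\epsilon>0$, then $x_n/t_n$ is bounded, and a subsequence gives a non-zero limit profile.

The second fact concerns the chirp. Let $S$ be the closure in $(0,\infty)$ of the set of positive velocities of non-zero limit profiles, and let $O=(0,\infty)\setminus S$. \emph{For every compact $\Gamma\subset O$, the field tends to zero uniformly on $x/t\in\Gamma$, and}
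\begin{equation}\label{chirp}
\int_1^\infty\frac{dt}{t}\int_{x/t\in\Gamma}\Big(\Big|2q_x-i\frac xtq\Big|^2+\rho^2\Big)dx<\infty .
\end{equation}
\emph{Moreover, for every smooth $F$ with $F'$ compactly supported in $O$,}
\begin{equation}\label{dist}
\lim_{t\to\infty}\int F(x/t)\,\rho\quad\text{\emph{exists}}.
\end{equation}

The uniform decay follows from the definition of $S$. For (\ref{chirp}), use (\ref{wall}) with $f''=\chi^2$, $X=ct$ and $L=\delta t$, where $[c-\delta,c+\delta]\subset O$. Then $w=x/t$, and for large $t$ the decay gives $\frac w2\rho^2-\frac{4g}{3}\rho^3\ge\frac{c-\delta}{4}\rho^2$ in the window. As $\cP$ is bounded, integration proves (\ref{chirp}) for $\Gamma=[c-\delta/2,c+\delta/2]$. A finite covering gives the general case.

For (\ref{dist}), use (\ref{wall}) with $f=F$, $X=0$ and $L=t$. By (\ref{chirp}), $\dot\cP$ is integrable, so $\cP$ converges. The continuity equation gives
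\[
\frac{d}{dt}\Big(t\int F(x/t)\rho\Big)=\cP+\frac12\int F'(x/t)\rho^2 ,
\]
and the last term tends to zero. Integrating and dividing by $t$ proves (\ref{dist}).

If $q=\sqrt\rho\,e^{i\vartheta}$, the first term in (\ref{chirp}) dominates $\rho\,(2\vartheta_x-x/t)^2$. In this mean sense the local frequency approaches $x/2t$, which is a linear chirp. Equation (\ref{dist}) says that the distribution of energy over the velocities in $O$ settles down.

For $g>0$, define
\begin{equation}
M_*=\frac\pi2\sqrt{\frac3g},
\end{equation}
so that $\pi^2/M_*^2=4g/3$. This is $N_*$ in the variables (\ref{scale}). There are two regimes.

\medskip
\noindent{\bf Case I}: $g\le0$, or $g>0$ and $M\le M_*$.

\emph{Every such initial value in $H^1$ generates a bounded pulse, and $S$ is empty. For every $\epsilon>0$, the field tends to zero uniformly on $x\ge\epsilon t$. If $g\le0$ or $M<M_*$, then for every function $b(t)=o(t)$,}
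\begin{equation}\label{decay}
\lim_{t\to\infty}\ \sup_{x\ge-b(t)}|q(t,x)|=0 .
\end{equation}

Boundedness is known \cite{oz,wu,hay1}, and we recall the argument. For $g\le0$ one has $\|q_x\|_2^2\le H$. For $g>0$, the sharp inequality $\int\rho^3\le4\pi^{-2}M^2\|q_x\|_2^2$ \cite{wein} gives $H\ge(1-M^2/M_*^2)\|q_x\|_2^2$, which settles $M<M_*$. For $M=M_*$, applying it to $e^{-ikx}q$ for all real $k$ gives $(\int j)^2\le HM$. Then $\int\rho^2=4(\int j-P)$ is bounded. Since $\sup\rho\le\sqrt M\|q_x\|_2$, we get $\|q_x\|_2^2\le H+C\|q_x\|_2$.

Now suppose that there is a non-zero limit profile of velocity $c\ge0$. The theorem, with $J=\R$, $m=M$ and $a=K^2$, gives
\[
\frac{\pi^2}{M^2}+\frac{c}{2K^2}\le\frac{4g}{3}.
\]
In the present regime this is possible only if $g>0$, $M=M_*$ and $c=0$. The assertions follow from the remark after (\ref{far}). In particular, (\ref{physdecay}) is proved.

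Sharpness is shown by the known solitons \cite{ohta,hay1}
\begin{equation}\label{sol}
q=e^{i[cx/2+(\omega-c^2/4)t]}A(x-ct),\qquad A(y)^2=\frac{8\omega}{B\cosh(2\sqrt\omega\,y)-c},\qquad B=\sqrt{c^2+\frac{64g\omega}{3}},
\end{equation}
where $\omega>0$ and $A''=\omega A+\frac c2A^3-gA^5$. For any $g$ and any $c<0$, they exist for small $\omega$ and have $M\le4\pi\sqrt\omega/B$. Decay on $x\ge-\epsilon t$ therefore fails at arbitrarily small energy, so the ray cannot be moved.

For $g>0$, write $c=-B\cos\alpha$ with $0<\alpha<\pi$. Integration gives $M=2\alpha M_*/\pi$. The soliton with $c=0$ has $M=M_*$ and attains equality in (\ref{main}). Those with $c>0$ take every energy in $(M_*,2M_*)$. Hence the threshold is optimal in both decay statements.

\medskip
\noindent{\bf Case II}: $g>0$ and $M>M_*$.

Here we assume that the pulse is bounded. This is automatic up to a second, larger threshold \cite{hay1}. \emph{The set $S$ is bounded and has fewer than $M/M_*$ connected components. If $H<0$, it is not empty.} In particular, for $M\le2M_*$ there is at most one band of surviving positive velocities.

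That $S$ is bounded follows from (\ref{main}) with $m=M$ and $a=K^2$. Let $c_1<\dots<c_k$ belong to distinct components of $S$. Between any two of them lies an interval of $O$. We can therefore write $1=F_1+\dots+F_k$ on $\R$, with $F_i\ge0$ smooth, $F_i'$ compactly supported in $O$, and $F_i=1$ on an open interval $J_i\subset(0,\infty)$ containing $c_i$.

Each $J_i$ contains the velocity of a non-zero limit profile. As this velocity is positive, (\ref{main}) cannot hold with $m=M_*$. Some limit profile $W_i$ with velocity in $J_i$ thus has $\|W_i\|_2^2>M_*$. The $W_i$ may arise along different sequences of times, but the limits (\ref{dist}) exist. Fatou's lemma then gives
\[
M=\sum_{i=1}^k\lim_{t\to\infty}\int F_i(x/t)\rho\ \ge\ \sum_{i=1}^k\|W_i\|_2^2>kM_* .
\]

Finally, let $H<0$ and suppose that $S$ is empty. Write $\xi=x/t$, choose bounded functions with $b_0'(\xi)=\phi(\xi/R)$ and $b_1'(\xi)=\xi\phi(\xi/R)$, and put $\mathcal B(t)=\int[2b_0(\xi)p+b_1(\xi)\rho]$. This quantity is bounded. By (\ref{laws}),
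\begin{align*}
t\dot{\mathcal B}&=\int\phi(\xi/R)\Big(4|q_x|^2-\frac{4g}{3}\rho^3+\frac\xi2\rho^2-\xi^2\rho\Big)+o(1)\\
&\le4H+\frac{4g}{3}\int_{|\xi|\ge R}\rho^3\,dx+\frac12\int_{0\le\xi\le2R}\xi\rho^2\,dx+o(1).
\end{align*}
The last integral tends to zero. Indeed, the part $\xi\le\epsilon$ is at most $\epsilon K^2M$, and $\rho\to0$ uniformly on the rest. By (\ref{far}), $\limsup t\dot{\mathcal B}\le4H+C/R$, which is negative for large $R$. This contradicts the boundedness of $\mathcal B$, so $S$ is not empty.

Negative values of $H$ occur at every energy above $M_*$. One example is $\lambda A$, with $\lambda>1$ and $c=0$ in (\ref{sol}), for which $H=(\lambda^2-\lambda^6)\|A'\|_2^2$. Just above the threshold, chirality therefore fails on an open set of initial pulses.

\section{Conclusion}

We have shown that the one-way propagation seen in exact solutions of the NLSE with self-steepening and self-frequency shift extends to general pulses. On the side $\theta_3\le0$, whatever survives in a bounded pulse must obey (\ref{phys}). Nothing survives there if $\theta_4\le0$ or if the energy is below the sharp value $N_*$. At higher energies, each band of surviving rays with $\theta_3<0$ costs more than $N_*$. The proof of the inequality uses only the local balance of energy and momentum, which is why integrability plays no role.

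Several questions remain. The argument gives no rate of decay, and we do not claim that the coefficient of $|\theta_3|/I$ in (\ref{phys}) is optimal. We have not shown that the soliton with $c=0$ is the only exception to (\ref{decay}) at $M=M_*$, nor that each band reduces to a single velocity. In the integrable case, $M_*=2\pi$ has recently been conjectured to be the threshold for uniform local smoothing as well \cite{maj}, and it would be interesting to know whether the wall identity (\ref{wall}) bears on that problem.

\end{document}
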